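\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\brief}[1]{\section*{\centerline{#1}}\addcontentsline{toc}{subsubsection}{\it #1}}
\newcommand{\group}[1]{\addtocontents{toc}{\protect\smallskip{\bf #1}\protect\par}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\Int}{\operatorname{int}}
\begin{document}

\begin{center}
{\Large\bf PAIRS OF PANTS FOR GENERAL EVENT HORIZONS}\\
\bigskip
\hrule
\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\tableofcontents
\bigskip
\hrule

\section*{Summary}

Under the null energy condition and standard assumptions on infinity and completeness, the event horizon of any collapse or merger can be sliced so that black holes are spheres, and do nothing but appear and merge. The slices are smooth spacelike Cauchy surfaces for the future of infinity. No symmetry, genericity or smoothness of the horizon is assumed, and nothing is assumed about the final state. This answers a question of Friedman and Higuchi. Two examples show what can go wrong otherwise: their horizons have handles that no slicing removes.

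\group{The result:}
\brief{Can the handles always be sliced away?}

The usual drawing of a black hole merger is a pair of pants, with two spheres going in and one coming out. Frittelli's brief [1] reports how Lehner, Bishop, G\'omez, Szil\'agyi and Winicour [2] made the drawing analytic, by writing down the intrinsic metric of such a horizon. Emparan and Mart\'{\i}nez [3] later found the exact horizon of a merger of infinite mass ratio.

These are particular horizons, and others look different. The model of [2] itself produces tori, both for oblate data and for asymmetric mergers [4]. Bohn, Kidder and Teukolsky [5] brought out tori in numerical mergers by changing the time slicing. Can one always go the other way, and find a slicing that shows only pants?

There are two earlier answers. Jacobson and Venkataramani [7] used topological censorship [6] to show that an ingoing light front from past null infinity cuts the horizon in spheres, provided the cut is sufficiently regular. Those slices are null, and in general not smooth. Siino [8] argued, with no energy condition, that a spacelike slicing without handles exists if the horizon ends as a smooth sphere and its set of endpoints is compact. Reviewing this, Friedman and Higuchi [9] observed that the final smooth sphere is tied to cosmic censorship, and asked that it be replaced by an energy condition.

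I will make that replacement. I will also show that Siino's hypotheses alone are not enough.

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension four. A smooth function is {\it temporal\/} if its gradient is past timelike, and {\it Cauchy\/} if its level sets are Cauchy surfaces. There are three hypotheses.

({\it i\/}) ${\rm Ric}(k,k)\ge0$ for every null vector $k$.

({\it ii\/}) There is a Cauchy temporal function $t$ and a closed region $O\cong\mathbb R\times S^2\times[0,\infty)$, with $t$ as its first coordinate, whose boundary $\Gamma$ is timelike and which lies in $I^+(\Gamma)\cap I^-(\Gamma)$. The spheres $S_s=\Gamma\cap\{t=s\}$ have positive outward and negative inward future null expansion.

This is the ``finite infinity'' of [10]. In a spacetime that is asymptotically flat to first order, uniformly in time, $\Gamma$ is a large cylinder $r={\rm const}$. Let $W$ be the closure of $M\setminus O$, and put
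\[
B=M\setminus I^-(\Gamma),\qquad H=\partial B,\qquad M_+=I^+(\Gamma),\qquad K=(W\cap M_+)\setminus\Int B .
\]
Thus $B$ is the black hole region, $H$ is the event horizon, and $M_+$ is the spacetime with its white holes removed. The set $K$ is the region between the horizon and $\Gamma$, both included.

({\it iii\/}) Every future inextendible null geodesic that stays in $K$ is future complete.

{\bf Theorem 1.} {\it Assume (i)--(iii). There is a Cauchy temporal function $T$ on $M_+$, equal to $t$ on $O$, whose slices $\Sigma_c=\{T=c\}$ have the following properties.

(a) The exterior $\Sigma_c\setminus B$ is simply connected for every $c$.

(b) Apart from a set of exceptional values of $c$, finite in each bounded interval, $H\cap\Sigma_c$ is a finite (possibly empty) disjoint union of Lipschitz 2-spheres. At an exceptional value it is a Lipschitz surface away from finitely many points.

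(c) If $c<c'$ are not exceptional, each component of $H\cap\{c\le T\le c'\}$ is homeomorphic to a closed 3-ball with $n\ge0$ open balls removed. The outer sphere lies at time $c'$ and the $n$ inner spheres at time $c$.}

So every piece of the horizon is a pair of pants with $n$ legs, where $n=0$ describes a birth. I do not claim that the number of births is the least possible.

{\bf Theorem 2.} {\it There are globally hyperbolic, asymptotically flat spacetimes whose horizon has a compact endpoint set and ends as a Schwarzschild horizon, and in which every temporal function $T$ has an open interval of values $c$ for which $H\cap\{T=c\}$ is not a finite disjoint union of spheres. One example has topology $\mathbb R^4$ and no white hole, but no energy condition is imposed on it. Another is an explicit dust solution whose endpoint set lies outside $M_+$.}

The idea behind Theorem 1 is to use slices that contract along every 2-plane. The light fronts of [7] nearly do so, and they can be tilted and smoothed until they do. On a contracting slice, a handle would force two expanding wavefronts to touch back to back, which is impossible. The last step adapts an argument of Frankel [11], and the smoothing is Richberg's method [12]. Convexity conditions on 2-planes have been used for other purposes in the study of initial data [13].

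\group{The proof:}
\brief{Ingoing light fronts}

Standard facts about causality and focal points are taken from [14]. For a spacelike 2-plane $P$ with orthonormal basis $e_1,e_2$, write
\[
\Delta_Pf=\nabla^2f(e_1,e_1)+\nabla^2f(e_2,e_2).
\]
If $k=-\nabla w$ is everywhere future null, then $\nabla^2w(k,\cdot)=0$, and the expansion of $k$ is $\theta=-\Delta_Pw$ for any spacelike 2-plane $P\subset\ker dw$. Let $n$ be the future unit normal to the slices of $t$. Norms of tensors refer to the Riemannian metric $g+2n\otimes n$.

On $M_+$ define the advanced time
\[
v(x)=\sup\{s:\ x\in J^+(S_s)\}.
\]
The causal relation is closed, so the supremum is attained and $v$ is upper semicontinuous. Since $\Gamma$ is timelike, $x\in I^+(S_s)$ for $s<v(x)$, so $v$ is also lower semicontinuous. It is nondecreasing along future causal curves. It equals $t$ on $\Gamma$ and is less than $t$ elsewhere. It tends to $-\infty$ at $\partial M_+$, because $J^+(S_s)$ is a closed subset of $M$ contained in $M_+$.

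For $y\in\Gamma$, let $k_y$ be the inward future null vector with $-g(k_y,X)=dt(X)$ for all $X$ tangent to $\Gamma$, and let $\gamma_y(\lambda)=\exp(\lambda k_y)$. Suppose $x\in W\cap M_+$. A causal curve from $S_{v(x)}$ to $x$ cannot be deformed into a timelike one, and it meets $\Gamma$ only at its start. It is therefore a segment $\gamma_y([0,\lambda])$ in $W$, with no focal point before $x$. Call it a {\it last ray\/} to $x$. By ({\it i\/}) and the Raychaudhuri equation, $\lambda\le2/|\theta(y)|$, where $\theta(y)<0$ is the initial expansion.

{\bf Lemma 1.} {\it (a) The function $v$ is proper on $K$.

(b) For each last ray to $x\in W\cap M_+$ there is a smooth function $w$ near $x$, with $-\nabla w$ future null, $w(x)=v(x)$, and expansion $\theta<0$ at $x$. Every $q\in W$ near $x$ is reached by a null geodesic close to the given ray, starting on $\Gamma$ at a time $t\ge w(q)$. In particular $w\le v$ there.

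(c) For $x$ in a compact set these barriers can be chosen so that, at $x$, $\ C^{-1}\le|dw|\le C$, $|\nabla^2w|\le C$ and $\theta\le-C^{-1}$.}

{\it Proof.} (a) Let $x_j\in K$ have bounded $v$, and let $\gamma_{y_j}([0,\lambda_j])$ be last rays to them. These lie in $K$, because $\Int B$ is a future set. After passing to a subsequence, $y_j\to y$ and $\lambda_j\to\lambda$. If $\gamma_y$ were not defined at $\lambda$, it would be a future incomplete null geodesic in $K$, contrary to ({\it iii\/}). So $x_j\to\gamma_y(\lambda)\in K$.

(b) The point $x=\gamma_y(\lambda)$ may be focal, so I use Calabi's device [15]. Let $\rho_y$ be the squared distance from $y$ in some Riemannian metric on $\Gamma$, and put $t_y=t-\delta\rho_y$. Solve $g(\nabla w,\nabla w)=0$ by characteristics, with $w=t_y$ on $\Gamma$ near $y$, shooting inward. The characteristic from $y$ is still $\gamma_y$. The solution is smooth near $x$ unless $x$ is a focal point of the surface $S'=\{t_y=t(y)\}$.

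At $y$, the surface $S'$ is tangent to $S_{t(y)}$, and its null second fundamental form is larger by the positive form $\delta\,{\rm Hess}\,\rho_y$. Suppose $S'$ had a focal point at some $\lambda_1\le\lambda$. The corresponding Jacobi field is nonzero at $y$ and makes the index form of $S'$ vanish. It therefore makes the index form of $S_{t(y)}$ negative, and $S_{t(y)}$ has a focal point strictly before $\lambda_1$. This is a contradiction.

For small $\delta$ the expansion of $S'$ at $y$ is negative, and by Raychaudhuri it stays negative. The statement about $q$ holds because $t\ge t_y$.

(c) The pairs $(y,\lambda)$ describing last rays to a compact set $A$ form a compact set. Indeed they are bounded, and a limit ray is defined up to its end because it is confined to a compact set $J^+(S_s)\cap J^-(A)$. One $\delta$ serves for all these pairs, and the 2-jet of $w$ at $\gamma_y(\lambda)$ depends continuously on $(y,\lambda)$. \qed

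Only part (a) used ({\it iii\/}). Everything else holds, with time reversed, for the retarded time
\[
u(p)=\inf\{s:\ p\in J^-(S_s)\},\qquad p\in I^-(\Gamma),
\]
and for the {\it first rays\/} from $p$ to $S_{u(p)}$. The barriers then lie above $u$ and have positive expansion.

A point $p\in W$ close enough to $\Gamma$ has only one first ray. For as $p\to y_0\in\Gamma$, the set $J^+(p)\cap\{t\le u(p)\}$, which contains all first rays from $p$, shrinks to $y_0$. The null normal exponential map of $\Gamma$ is injective there, since the rays are transverse to $\Gamma$. Fix an open neighborhood $N$ of $\Gamma$ such that every point of $N\cap W$ has a unique first ray.

\brief{From light fronts to spacelike slices}

Call a temporal function $f$ {\it contracting\/} at $x$ if $\Delta_Pf>0$ for every 2-plane $P\subset\ker df_x$. This says that the second fundamental form of its level set, for the future normal, has negative trace on every 2-plane. The condition is open in the 2-jet of $f$. It is unchanged if $f$ is composed with a function of positive derivative.

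{\bf Lemma 2.} {\it Let $A\subset K$ be compact. There is a $\Lambda>0$ such that, for all small $\varepsilon>0$ and all $x\in A$, the function $f=w+\varepsilon e^{\Lambda t}$ is contracting at $x$. Here $w$ is any of the barriers of Lemma 1(c) at $x$.}

{\it Proof.} The gradient of $f$ is the sum of a past null and a past timelike vector, so $f$ is temporal. The constants $C_i$ below depend only on $A$.

At $x$ write $-\nabla w=\kappa(n+\omega)$, with $\omega$ a unit vector orthogonal to $n$. Every vector has a decomposition
\[
X=\tau(X)(n+\omega)+\xi(X)\,\omega+X^\perp,\qquad \tau=-g(n,\cdot),\qquad \xi=-dw/\kappa ,
\]
with $X^\perp$ orthogonal to $n$ and $\omega$. In these terms
\[
g(X,Y)=g(X^\perp,Y^\perp)+\tau(X)\xi(Y)+\xi(X)\tau(Y)+\xi(X)\xi(Y).
\]
Let $P$ be a spacelike 2-plane with orthonormal basis $e_1,e_2$. Put $a^2=\sum\tau(e_i)^2$ and $b^2=\sum\xi(e_i)^2$, so that $\sum|e_i|^2=2+2a^2$.

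Let $L$ be the $2\times2$ matrix whose columns are $e_1^\perp,e_2^\perp$, in an orthonormal basis. The formula for $g$ gives $\|L^{\rm T}L-I\|\le2ab+b^2$. The same bound holds for $LL^{\rm T}-I$, which has the same eigenvalues. Now $\nabla^2w$ annihilates $n+\omega$, and its trace on the plane orthogonal to $n$ and $\omega$ is $-\theta\ge C^{-1}$. Expanding $\nabla^2w(e_i,e_i)$ therefore gives
\[
\Delta_Pw\ \ge\ C^{-1}-C_1\,b\,(1+a+b).
\]

Put $\beta=\varepsilon\Lambda e^{\Lambda t(x)}$ and suppose $\beta\le1$. If $P\subset\ker df$, then $dw=-\beta\,dt$ on $P$, so $b\le C_2\beta a$. The Hessian of $\varepsilon e^{\Lambda t}$ is $\beta(\Lambda\,dt\otimes dt+\nabla^2t)$, and $dt$ is a positive multiple of $\tau$. Hence
\[
\Delta_Pf\ \ge\ C^{-1}-C_3\,\beta\,(1+a^2)+\beta\Lambda a^2/C_4 .
\]
Take $\Lambda=C_3C_4$. Then take $\varepsilon$ so small that $\beta<\min(1,1/(CC_3))$ on $A$. \qed

{\bf Proposition 3.} {\it There is a Cauchy temporal function $T_1$ on $M_+$ that equals $t$ on $O$, is contracting on $K\setminus N$, and satisfies $|T_1-v|\le1$ on $K$.}

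{\it Proof.} In the first two steps I work on $W\cap M_+$.

{\it Step 1: a continuous function with good barriers.} For $j\in\mathbb Z$ the set $K_j=K\cap\{|v-j|\le2\}$ is compact. Choose $\sigma_j\in(0,1/10]$ with $2\sigma_j<t-v$ on $K_j\setminus N$. Let $\psi_j$ be a bounded positive function of $t$, with positive derivative, that equals $\varepsilon_je^{\Lambda_jt}$ near $K_j$. Here $\Lambda_j,\varepsilon_j$ come from Lemma 2, and $\varepsilon_j$ is taken so small that $\psi_j<\sigma_j/4$. Put
\[
\phi_j(s)=s+\sigma_j\bigl(1-(s-j)^2\bigr),\qquad V=\max_{j:\ |v-j|\le2}\ \phi_j(v+\psi_j).
\]
Each $\phi_j$ has positive derivative on the range used. The $j$th term is less than $v+2\sigma_j$. It exceeds $v$ where $|v-j|\le\frac12$, and is less than $v$ where $|v-j|\ge\frac32$. So $V$ is continuous, $v<V<v+1$, and $V<t$ on $K\setminus N$.

If $j$ attains the maximum at $x$, then $\phi_j(w+\psi_j)$ is a temporal function that touches $V$ from below at $x$. It is contracting at $x$ if $x\in K$.

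{\it Step 2: smoothing.} Take coordinates $z$ centered at $x$, and add $\alpha(r^2/2-|z|^2)$ to this barrier. Choose first $\alpha>0$ and then $r>0$ small. The result is a temporal function $f_x$ on $U_x=W\cap\{|z|\le r\}$ such that
\begin{itemize}
\item $f_x(x)>V(x)$, while $f_x<V$ on the relative boundary $\partial U_x$;
\item $|f_x-v|<1$ on $U_x$, and $f_x<t$ on $U_x\cap(K\setminus N)$;
\item either $U_x$ misses $K$, or $f_x$ is contracting on $U_x$.
\end{itemize}
Using a compact exhaustion, select a locally finite family $(U_i,f_i)$, together with compact sets $A_i\subset U_i$ that cover $W\cap M_+$ and on which $f_i>V$.

To glue these, I first turn ``contracting'' into a linear condition. Consider the tensors
\[
\Pi=(e+an)\otimes(e+an)+(1-a^2)\,e'\otimes e',\qquad |a|\le1,
\]
where $e,e'$ are orthonormal and orthogonal to $n$. Over $U_i$ they form a compact set. For $|a|<1$, contracting $\Pi/(1-a^2)$ with a Hessian gives $\Delta_P$ for a spacelike plane $P$, and every such plane occurs. For $|a|=1$ we have $\Pi(df_i,df_i)>0$, since $f_i$ is temporal. So if $f_i$ is contracting, $\Pi(\nabla^2f_i)$ is positive wherever the nonnegative quantity $\Pi(df_i,df_i)$ vanishes. By compactness there is a $\Lambda_i'$ with
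\[
\Pi(\nabla^2f_i)+\Lambda_i'\,\Pi(df_i,df_i)>0\qquad\hbox{on }U_i,\ \hbox{for all }\Pi .
\]
By Lemma 1(a), only finitely many of the sets $f_i(U_i\cap K)$ meet any bounded interval. There is therefore a smooth $\Phi$ on $\mathbb R$, with $\Phi'>0$, such that $\Phi''\ge\Lambda_i'\Phi'$ on each of them. Then $\Delta_P\Phi(f_i)>0$ on $U_i\cap K$ for {\it every\/} spacelike plane $P$.

Choose $\delta_i>0$ so small that the following strict inequalities survive when $\Phi(f_i)$ is shifted by at most $\delta_i$: $f_i>V$ on $A_i$, $f_i<V$ on $\partial U_i$, $f_i<v+1$ on $U_i$, and $f_i<t$ on $U_i\cap(K\setminus N)$. Let $\zeta_i$ be independent random variables with smooth densities supported in $[-\delta_i,\delta_i]$. Define the regularized maximum
\[
F(x)=\mathbb E\Bigl[\ \max_{i:\ x\in U_i}\bigl(\Phi(f_i(x))+\zeta_i\bigr)\Bigr].
\]
The index $i$ never attains the maximum near $\partial U_i$. So locally $F=m(\Phi(f_{i_1}),\dots,\Phi(f_{i_l}))$, where $m$ is smooth and convex, with nonnegative partial derivatives that sum to 1.

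It follows that $F$ is temporal. Its Hessian is a convex combination of the Hessians of the $\Phi(f_i)$, plus a positive semidefinite form. Hence $\Delta_PF>0$ on $K$. The function $f=\Phi^{-1}(F)$ is thus temporal, and contracting on $K$. It satisfies $v<f<v+1$ everywhere, $f>t$ on $\Gamma$, and $f<t$ on $K\setminus N$.

{\it Step 3: joining $f$ to $t$.} On the closed set $\Gamma\cup(K\setminus N)$, the function $f$ is proper and differs from $t$. So there is a diffeomorphism $\Xi$ of $\mathbb R$, with $\Xi'\ge1$, such that $|\Xi(f)-\Xi(t)|\ge2$ on this set. Let $\mu(a,b)$ be a smoothing of $\min(a,b)$ that lies between $\min(a,b)-1$ and $\min(a,b)$, equals the minimum for $|a-b|\ge1$, and has nonnegative partial derivatives summing to 1. Put
\[
T_0=\Xi^{-1}\mu\bigl(\Xi(f),\Xi(t)\bigr)\quad\hbox{on }W\cap M_+,\qquad T_0=t\quad\hbox{on }O .
\]
This equals $t$ near $\Gamma$ and $f$ near $K\setminus N$, so it is smooth and temporal. On $W\cap M_+$ it satisfies $v-1\le T_0\le\min(t,v+1)$.

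{\it Step 4: the inside of the black holes.} The open future set $G=M_+\cap\Int B$ is globally hyperbolic. By [16] it has a Cauchy temporal function $\vartheta$, chosen on each component. The set $\{\vartheta\ge0\}$ is closed in $M$. Otherwise it would have a limit point $x\in\partial G$, and $\vartheta$ would be positive on $I^+(x)$. But a timelike curve leaving $x$ is past inextendible in $G$, so $\vartheta\to-\infty$ along it.

Let $\chi$ be smooth and nondecreasing, zero for negative arguments and unbounded above. Put $T_1=T_0+\chi(\vartheta)$ on $G$, and $T_1=T_0$ elsewhere. This function is temporal and equals $T_0$ near $K\cup O$. It remains to show that it is unbounded in both directions along every inextendible causal curve of $M_+$.

Toward the past, either $t\to-\infty$, or the curve approaches $\partial M_+$ inside $W$ and $v\to-\infty$. In both cases $T_1\to-\infty$.

Toward the future, if the curve enters $G$ then $\chi(\vartheta)\to\infty$. If not, it stays in $K\cup O$ and $t\to\infty$. If it meets $O$ at arbitrarily late times, we are done, since $T_1=t$ there. Otherwise it eventually stays in $K$ and leaves every compact set. Then $v\to\infty$ by Lemma 1(a), and $T_1\ge v-1$. \qed

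\brief{Why a contracting slice has no handles}

Fix a future timelike vector field tangent to $\Gamma$, and call its integral curves {\it vertical}.

{\bf Proposition 4.} {\it Let $T$ be a Cauchy temporal function on $M_+$ that equals $t$ on $O$ and is contracting on $K\setminus N$. Then $E=\Sigma_c\setminus B$ is simply connected for every $c$.}

{\it Proof.} Let $R=\{T\ge c\}\setminus B$. Every point of $R$ can be joined to $\Gamma$ by a future timelike curve, which stays in $R$, so $R$ is connected. Sliding down vertical curves retracts $R$ onto $E$.

Suppose $\pi_1(R)\ne1$, and pass to the universal cover. The preimage $\tilde E$ of $E$ is connected. The simply connected set $O\cap\{t\ge c\}$ lifts to at least two disjoint copies, each with its own copy of the tube $\Gamma$. For each tube, the points of $\tilde E$ that can reach it by a timelike curve form a nonempty open set. These sets cover $\tilde E$, so some point reaches two different tubes.

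Let $m$ be the infimum of those $s$ for which some point of $\tilde E$ sends causal curves to two different tubes, both arriving at $t\le s$. The projections of nearly optimal curves lie in the compact set $J^+(\Sigma_c)\cap J^-(S_{m+1})\subset R$. Uniformly close curves have close lifts, so the limit curve theorem shows that the infimum is attained. Let it be attained by curves $\sigma_1,\sigma_2$ from a point $\tilde p$ over $p\in E$. We have $m>c$, since otherwise both curves would be constant.

{\it Both curves are first rays.} Suppose that some causal curve from $\tilde p$ reaches a tube before time $m$. Then that tube is reached before time $m$ from all nearby points of $\tilde E$. One of the two curves, say $\sigma_2$, ends on a different tube. By the definition of $m$ it arrives exactly at time $m$, so it is not constant.

Take a point just after $\tilde p$ on $\sigma_2$, and slide it down vertically to $\tilde p'\in\tilde E$. The vertical segment followed by the rest of $\sigma_2$ can be deformed to a timelike curve, and then made to arrive before time $m$. So $\tilde p'$ reaches two tubes before time $m$, a contradiction.

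Hence $u(p)=m$, and the projections of $\sigma_1,\sigma_2$ are distinct first rays. They meet $\Gamma$ only at their ends. If $p$ were in $O$, both would stay in $O$ and would lift to the same copy. Therefore $p\in W$, and $p\notin N$ by the choice of $N$. So $T$ is contracting at $p$.

{\it The wavefronts cannot touch.} Let $u_1,u_2$ be the barriers at $p$ along the two rays, given by the time reverse of Lemma 1(b). A point $q\in\Sigma_c$ near $p$ sends rays to the same two tubes, arriving no later than $u_1(q)$ and $u_2(q)$. Thus
\[
\max(u_1,u_2)\ge m\quad\hbox{on $\Sigma_c$ near $p$},\qquad u_1(p)=u_2(p)=m .
\]
The null covectors $du_1,du_2$ restrict to nonzero covectors on $\Sigma_c$. The restrictions must point in opposite directions, or else some direction would decrease both functions. Hence, at $p$,
\[
a\,du_1+du_2=\lambda\,dT\qquad\hbox{with }a>0 ,
\]
and $\lambda>0$ by evaluation on a future timelike vector.

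On the surface $\Sigma_c\cap\{u_1=m\}$ we have $u_2\ge m$, because its points are limits of points with $u_1<m$. So $au_1+u_2-\lambda T$ has vanishing spacetime differential at $p$, and a local minimum along this surface. If $P$ is the tangent plane of the surface, it follows that
\[
a\,\Delta_Pu_1+\Delta_Pu_2-\lambda\,\Delta_PT\ \ge\ 0 .
\]
But $P$ lies in the kernels of $du_1$, $du_2$ and $dT$. The first two terms are negative because both wavefronts expand. The third is negative because $T$ is contracting. This contradiction proves the proposition. \qed

\brief{Reading off the pants}

The vertical curves identify all Cauchy slices of $M_+$ with one 3-manifold $\Sigma$, preserving $O$ and $W$. Since $H$ is an achronal boundary, $H\cap M_+$ projects homeomorphically onto an open subset of $\Sigma$. For a temporal function $T$, let $h(x)$ be the value of $T$ at the horizon point over $x$.

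Graph functions of horizons are locally semiconvex [17, Theorem 2.2]. That is, in coordinates, $h+C|x|^2/2$ is convex for some $C$. Call $x$ {\it critical\/} if $0$ belongs to the subdifferential $\partial h(x)$. Near a point that is not critical, $h$ increases at a definite rate in some fixed direction. The level set of $h$ is then a Lipschitz graph, with the black hole on exactly one side.

A small perturbation makes the critical points isolated, as in Fu's Morse theory for nonsmooth functions [18]. Here is the argument. Let $\varphi=h+C|x|^2/2$ be convex near a closed ball $D$, and extend it from a neighborhood of $D$ to a convex function on $\mathbb R^3$. Each $z\in\mathbb R^3$ can be written uniquely as $X(z)+\zeta$ with $\zeta\in\partial\varphi(X(z))$, and the map $X$ is Lipschitz. The critical points of $h+\xi\cdot x$ in $D$ are the points $X(z)\in D$ with
\[
z-(1+C)X(z)=-\xi .
\]
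The left side is Lipschitz, and $X^{-1}(D)$ is bounded. By the area formula there are finitely many solutions for almost every $\xi\in\mathbb R^3$.

Cover $H\cap M_+$ by the pieces lying over a locally finite family of such balls $D_j$. Take cutoffs $\chi_j$, equal to 1 near these pieces, with locally finite compact supports in $M_+\setminus O$. Using the coordinates $x$ of $D_j$ in the $j$th term, set
\[
T=T_1+\sum_j\chi_j\,\xi_j\cdot x .
\]
If each $\xi_j$ lies in a small enough ball, then $T$ is temporal, is contracting on $K\setminus N$, and satisfies $|T-T_1|\le1$. In particular it is Cauchy.

Over $D_j$, the graph function of $T$ is $\xi_j\cdot x$ plus a semiconvex function that depends on finitely many of the other parameters. By Fubini's theorem, almost every choice of the parameters leaves finitely many critical points in every $D_j$. Fix such a choice.

{\it Proof of Theorem 1.} Part (a) is Proposition 4.

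Since $|T-v|\le2$ on $K$, the function $T$ is proper on $K$, which contains $H\cap M_+$. A bounded interval of time therefore contains finitely many critical points. Call their times exceptional.

For any other $c$, the set $Q_c=K\cap\Sigma_c$ is a compact 3-manifold with boundary $S_c\cup(H\cap\Sigma_c)$. It is homotopy equivalent to $\Sigma_c\setminus B$, hence simply connected. By Lefschetz duality its boundary has vanishing first homology, so it consists of spheres. This proves (b).

By the Poincar\'e conjecture [19], $Q_c$ is a 3-sphere with finitely many open balls removed. Regard $Q_{c'}$ as a connected subset of $Q_c$, by vertical projection. By the Schoenflies theorem, each horizon sphere in $\partial Q_{c'}$ bounds a ball in the 3-sphere on the side away from $Q_{c'}$, and these balls are disjoint. The horizon between the two times projects homeomorphically onto the closure of $Q_c\setminus Q_{c'}$. This is the union of those balls, with the holes of $Q_c$ removed. That proves (c). \qed

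\group{The limits of the result:}
\brief{Two horizons with permanent handles}

Both examples for Theorem 2 have a compact endpoint set $\mathcal C$ with no caustic points. Near each point of $\mathcal C$,
\[
B=\{u_1\ge0,\dots,u_l\ge0\},\qquad l\ge2,
\]
where the $u_i$ are smooth, vanish at the point, and have null gradients along distinct generators. The set $\mathcal C$ consists of the points of $B$ where at least two $u_i$ vanish. The points with $l=2$ form a smooth surface, open in $\mathcal C$, called the crease [20].

{\bf Lemma 5.} {\it A temporal function $T$ attains its maximum on $\mathcal C$ only at points with $l=2$.}

{\it Proof.} At a point with $l\ge3$, consider the 3-dimensional polyhedron of tangent vectors $X$ with $dT(X)=1$ and all $du_i(X)\ge0$. Each $u_i$ contributes a facet, because on the $i$th generator $du_i$ vanishes and the other $du_j$ are positive. A polyhedron with at least three facets has an edge.

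Any three distinct null directions are linearly independent. So at an interior point $X$ of the edge exactly two of the covectors vanish, say $du_1$ and $du_2$. A curve in $\{u_1=u_2=0\}$ with initial tangent $X$ then lies in $\mathcal C$ for a short while, and $T$ increases along it. \qed

Let $c_*$ be the maximum, attained at $q$. Add a point at future infinity to $H$. In both examples the result is a closed 3-manifold $\hat H$. The two generators from $q$ close up to a loop $L\subset\hat H$, on which $T\ge c_*$.

Suppose that $c<c_*$ and that $Y=H\cap\{T=c\}$ is a finite disjoint union of spheres. Duality gives $H_2(\hat H,\hat H\setminus Y)\cong H^1(Y)=0$, with $\mathbb Z_2$ coefficients. Therefore
\[
H_1(\hat H\setminus Y;\mathbb Z_2)\longrightarrow H_1(\hat H;\mathbb Z_2)\quad\hbox{is injective.}\tag{$*$}
\]
Note also that $L$ and the set $\{T<c\}$ lie in different components of $\hat H\setminus Y$. I will contradict $(*)$ for all $c$ slightly below $c_*$.

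{\it The example on $\mathbb R^4$.} Weinstein [21] proved that $S^3$ has a Riemannian metric and a point $p$ such that no cut point of $p$ is conjugate to $p$ along a minimizing geodesic. Near $p$ write this metric as $d\rho^2+g_\rho$. Keep it where $\rho\ge\varepsilon$, and continue the family $g_\rho$ to all $\rho<\varepsilon$ so that $g_\rho=\rho^2d\Omega^2$ for $\rho\le-1$. The result is a metric $\hat g$ on $\mathbb R^3$ that is Euclidean for $r=-\rho\ge1$. The distance $d$ from the sphere $r=1$ has the same inward cut locus as before, with no focal points on it.

Now take an ingoing Vaidya shell that collapses from flat space to a Schwarzschild black hole, with the future of its singular center discarded. In the flat region its horizon is a cone $t=t_0+r$. For large mass, the cylinder $r\le1$, $t\le t_0+4$ lies in that region. Inside this cylinder, replace the spatial metric by $\hat g$ for $t\le t_0+2$, and interpolate back to the Euclidean metric by $t=t_0+3$.

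A point of the cylinder can signal to infinity exactly when it can reach $r=1$ before time $t_0+1$. So the horizon is unchanged outside the cylinder, and inside it is the graph $t=t_0+1-d$. Its endpoint set lies over Weinstein's cut locus, and $\hat H\cong S^3$.

By Lemma 5, the set where $T=c_*$ on $\mathcal C$ lies in the interior of a compact piece $D$ of the crease surface. Let $\max_{\partial D}T<c<c_*$. The loop $L$ meets $\mathcal C$ only at $q$, where it crosses $D$. So $L$ has odd linking number with $\partial D$. But by $(*)$, the cycle $\partial D$ bounds inside $\{T<c\}$, which misses $L$. This is the contradiction.

This spacetime has topology $\mathbb R^4$, and its horizon is smooth off a compact endpoint set and ends as a smooth sphere. These are the hypotheses of [8], so Corollary III.8 there cannot hold in that generality for smooth spacelike slicings. Its proof uses the fact that a neighborhood of the endpoint set is a ball. That fact does not supply a time function in which the horizon grows from one point without forming handles.

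{\it The dust example.} This one is a four-dimensional relative of the toroidal wormholes in [23]. Take the Einstein--de Sitter universe
\[
g=\eta^4(-d\eta^2+d{\bf x}^2),\qquad {\bf x}\in\mathbb R^3/(2\mathbb Z)^3 .
\]
Replace the ball $|{\bf x}|<2/3$ by an Einstein--Straus vacuole [22], of mass $2(2/3)^3=16/27$. As usual, the density jumps at its surface. Continue the vacuole through the Kruskal throat, so that it contains a complete asymptotically flat end, and define $B$ with respect to that end.

The surface of the vacuole has area radius $2\eta^2/3$, and it leaves the white hole at $\eta=4/3$. A point in the dust can signal to the asymptotic end exactly when it can reach the surface before that time. Hence in the dust the horizon is $|{\bf x}|=2-\eta$, with $|{\bf x}|$ the distance from the origin on the torus. Its intrinsic metric is
\[
\eta^4(2-\eta)^2\,d\Omega^2\qquad(\eta\le4/3),
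\]
which joins onto the Schwarzschild horizon of radius $32/27$. The generator in the direction of the unit vector $\omega$ begins at $\eta=2-1/\max_i|\omega_i|\ge2-\sqrt3>0$.

The endpoint set thus lies over the faces of the cube $[-1,1]^3$, and it is not in the future of the asymptotic end. Here $\hat H$ is the 3-torus. By Lemma 5, $q$ lies over an open face, and $T<c_*$ over all the edges.

Let $c$ lie between $c_*$ and the maximum of $T$ over the edges. The loop $L$ is homologous in $\hat H$ to the loop formed by an edge normal to that face, and their common class is nonzero. The two loops lie in different components of $\hat H\setminus Y$, so their sum is a nonzero element of the kernel in $(*)$. This contradiction completes the proof of Theorem 2. \qed

The first example shows that a final smooth sphere does not by itself give a pair of pants. The second shows that the energy condition does not control the part of a horizon that lies outside $M_+$. Within $M_+$, Theorem 1 says that hypotheses ({\it i\/})--({\it iii\/}) are enough.

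\bigskip
{\bf References:}

[1] S. Frittelli, Analytical event horizons of merging black holes, {\it Matters of Gravity} {\bf 13} (1999), gr-qc/9902011.

[2] L. Lehner, N. T. Bishop, R. G\'omez, B. Szil\'agyi and J. Winicour, Exact solutions for the intrinsic geometry of black hole coalescence, gr-qc/9809034.

[3] R. Emparan and M. Mart\'{\i}nez, Exact event horizon of a black hole merger, arXiv:1603.00712.

[4] S. Husa and J. Winicour, The asymmetric merger of black holes, gr-qc/9905039.

[5] A. Bohn, L. E. Kidder and S. A. Teukolsky, Toroidal horizons in binary black hole mergers, arXiv:1606.00436.

[6] J. L. Friedman, K. Schleich and D. M. Witt, Topological censorship, gr-qc/9305017.

[7] T. Jacobson and S. Venkataramani, Topology of event horizons and topological censorship, gr-qc/9410023.

[8] M. Siino, Topology of event horizon, gr-qc/9701003.

[9] J. L. Friedman and A. Higuchi, Topological censorship and chronology protection, arXiv:0801.0735, Section II D.

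[10] G. J. Galloway, A ``finite infinity'' version of topological censorship, {\it Class. Quantum Grav.} {\bf 13}, 1471 (1996); P. T. Chru\'sciel, G. J. Galloway and D. Solis, Topological censorship for Kaluza-Klein space-times, arXiv:0808.3233.

[11] T. Frankel, On the fundamental group of a compact minimal submanifold, {\it Ann. Math.} {\bf 83}, 68 (1966).

[12] R. Richberg, Stetige streng pseudokonvexe Funktionen, {\it Math. Ann.} {\bf 175}, 257 (1968). The regularized maximum is from J.-P. Demailly, {\it Complex Analytic and Differential Geometry}, Section I.5.

[13] M. Eichmair, G. J. Galloway and A. Mendes, Initial data rigidity results, arXiv:2009.09527.

[14] B. O'Neill, {\it Semi-Riemannian Geometry} (Academic Press, 1983), Chapters 10 and 14.

[15] E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, {\it Duke Math. J.} {\bf 25}, 45 (1958).

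[16] A. N. Bernal and M. S\'anchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, {\it Commun. Math. Phys.} {\bf 257}, 43 (2005).

[17] P. T. Chru\'sciel, E. Delay, G. J. Galloway and R. Howard, Regularity of horizons and the area theorem, {\it Ann. Henri Poincar\'e} {\bf 2}, 109 (2001).

[18] J. H. G. Fu, Curvature measures and generalized Morse theory, {\it J. Diff. Geom.} {\bf 30}, 619 (1989).

[19] J. Morgan and G. Tian, {\it Ricci Flow and the Poincar\'e Conjecture} (AMS, 2007), an account of Perelman's proof.

[20] M. Gadioux and H. S. Reall, Creases, corners and caustics: properties of non-smooth structures on black hole horizons, arXiv:2303.15512.

[21] A. Weinstein, The cut locus and conjugate locus of a Riemannian manifold, {\it Ann. Math.} {\bf 87}, 29 (1968).

[22] A. Einstein and E. G. Straus, The influence of the expansion of space on the gravitation fields surrounding the individual stars, {\it Rev. Mod. Phys.} {\bf 17}, 120 (1945).

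[23] S. \AA minneborg, I. Bengtsson, D. Brill, S. Holst and P. Peld\'an, Black holes and wormholes in 2+1 dimensions, {\it Class. Quantum Grav.} {\bf 15}, 627 (1998).

\end{document}
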